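\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\alpha}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\cf}[1]{\big[#1\big]_\downarrow}
\newcommand{\card}{\mathbf{card}}

\title{Farey Neighbours and Heavy Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH_m$ be the set of real $\A$ such that, for every $n$, at least $n/m$ of the fractional parts of $\A,2\A,\ldots,n\A$ are smaller than $1/m$. Boshernitzan and Ralston proved that $\A\in\HH_m$ exactly when $m$ divides the odd-indexed partial quotients of $\A$, or equivalently the odd-indexed denominators of its convergents.

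We give a short proof by direct counting. The multiples of $\A$ are compared with those of two Farey neighbours enclosing $\A$. The lower neighbour shows that the condition is necessary, and the upper one that it is sufficient. The proof needs no renormalization and no passage to a limit, and it treats rational and irrational $\A$ together.
\end{abstract}

\maketitle

\section{Notation and Results}

Throughout, $\N=\{1,2,\ldots\}$, and $[x]$ and $\fp x=x-[x]$ are the integer and fractional parts of $x\in\R$. Given $\A\in\R$ and $0<c\le1$, call $j\in\N$ a \emph{hit} if $\fp{j\A}<c$, and put
\[
N(n)=\card\big(\{1\le j\le n\mid \fp{j\A}<c\}\big),\qquad n\ge0 .
\]
The heavy sets of \cite{BR} are
\[
\HH(c)=\{\A\in\R\mid N(n)\ge cn\ \text{ for all } n\ge0\},
\qquad \HH_m=\HH(\tfrac1m)\quad(m\in\N).
\]

Every real $\A$ has exactly one continued fraction expansion $\cf{a_0,a_1,a_2,\ldots}$ whose number of entries $L$ is odd or infinite. As in \cite{BR}, we call it the \emph{odd expansion}. Its convergents $p_k/q_k$ are given by $p_{-1}=1$, $q_{-1}=0$, $p_0=a_0$, $q_0=1$ and
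\begin{equation}\label{eq:rec}
p_k=a_kp_{k-1}+p_{k-2},\qquad q_k=a_kq_{k-1}+q_{k-2},\qquad 1\le k<L .
\end{equation}

Our purpose is a simpler proof of the main theorem of \cite{BR}.

\begin{theorem}[Boshernitzan and Ralston]\label{thm:main}
For $m\in\N$ and a real number $\A$ with odd expansion $\cf{a_0,a_1,\ldots}$ of length $L$, each of the following statements implies the other two.
\begin{itemize}
\item[\bf (C1)] $\A\in\HH_m$.
\item[\bf (C2)] $m$ divides $a_k$ whenever $k$ is odd and $1\le k<L$.
\item[\bf (C3)] $m$ divides $q_k$ whenever $k$ is odd and $1\le k<L$.
\end{itemize}
\end{theorem}

A few more lines give Theorem 5 of \cite{BR}, from which its authors deduce that $\HH(c)$ has positive Hausdorff dimension for rational $c$.

\begin{theorem}[Boshernitzan and Ralston]\label{thm:hm}
If {\bf (C2)} holds, then $\A\in\HH(\frac hm)$ for all integers $h$ with $0<h<m$.
\end{theorem}

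We quote only two textbook identities \cite[Chapter I]{Kh}. Let $\A_k=\cf{a_k,a_{k+1},\ldots}$, and if $L$ is finite put $a_L=\A_L=q_L=\infty$. For integers $k$ with $1\le k\le L$, let
\[
f_k(t)=\frac{p_{k-2}+tp_{k-1}}{q_{k-2}+tq_{k-1}},\qquad 0\le t\le\infty,
\]
where $f_1(0)=+\infty$ and $f_k(\infty)=p_{k-1}/q_{k-1}$. The identities are
\begin{equation}\label{eq:det}
p_{k-2}q_{k-1}-p_{k-1}q_{k-2}=(-1)^{k-1},\qquad \A=f_k(\A_k).
\end{equation}
By the first, $f_k$ is strictly decreasing for odd $k$ and strictly increasing for even $k$. For odd $k<L$ we have $k+1<L$, so $\A_k>a_k$ and $\A_{k+1}\ge1$. The second identity therefore gives
\begin{align}
&\frac{p_{k-1}}{q_{k-1}}\le\A<f_k(t)
&&\text{for odd $k\le L$ and finite $t\in[0,a_k]$},\label{eq:up}\\
&\frac{p_{k-1}+p_k}{q_{k-1}+q_k}=f_{k+1}(1)\le\A
&&\text{for odd $k<L$}.\label{eq:low}
\end{align}

Section 2 contains the proofs. Section 3 compares them with earlier arguments and records what is borrowed.

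\section{Proof of Theorem \ref{thm:main}}

For $m=1$ all three statements are true, so let $m\ge2$ and $0<c<1$.

\begin{definition}
A \emph{bracket} is a pair of fractions $u/v$, $p/q$, with $u,p\in\Z$ and $v,q\in\N$, such that
\[
\frac uv\le\A<\frac pq\qquad\text{and}\qquad pv-uq=1 .
\]
\end{definition}

\begin{lemma}\label{lem:farey}
For a bracket $u/v$, $p/q$ and an integer $j$ with $1\le j<q+v$,
\[
[j\A]\ \le\ \frac{ju}v\ \le\ j\A\ <\ \frac{jp}q\ \le\ [j\A]+1 .
\]
\end{lemma}

\begin{proof}
Otherwise some integer $i$ lies strictly between $ju/v$ and $jp/q$, and then $j=q(iv-ju)+v(jp-iq)\ge q+v$.
\end{proof}

\begin{lemma}\label{lem:count}
For a bracket $u/v$, $p/q$ the following hold.
\begin{itemize}
\item[\rm (A)] $N(v-1)<cv$.
\item[\rm (B)] $N(q+r)\ge N(q)+N(r)$ for $0\le r<v$.
\item[\rm (C)] $N(q)\ge[cq]$. Moreover, $N(q)\ge[cq]+1$ if for some $j\in\{1,\ldots,q\}$ the open interval $(j\A,\,jp/q)$ contains a point of $\Z+c$.
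\end{itemize}
\end{lemma}

\begin{proof}
(A) For $1\le j<v$, Lemma \ref{lem:farey} gives $\fp{j\A}\ge\fp{ju/v}$. The numbers on the right are $\frac1v,\ldots,\frac{v-1}v$ in some order, and fewer than $cv$ of them are smaller than $c$.

(B) Let $1\le j\le r$. By Lemma \ref{lem:farey}, $[j\A]$ and $[(q+j)\A]$ are the largest integers strictly below $jp/q$ and $p+jp/q$ respectively, so they differ by $p$. Hence
\[
\fp{(q+j)\A}=\fp{j\A}-(p-q\A)<\fp{j\A},
\]
and $q+j$ is a hit whenever $j$ is.

(C) For $1\le j\le q$ put $x_j=jp/q-[j\A]$. Lemma \ref{lem:farey} gives $\fp{j\A}<x_j\le1$, so the $x_j$ are $\frac1q,\ldots,\frac qq$ in some order. The $[cq]$ indices with $x_j\le c$ are hits. If $(j\A,\,jp/q)$ contains a point of $\Z+c$, that point is $[j\A]+c$, again by Lemma \ref{lem:farey}. Then $\fp{j\A}<c<x_j$, so $j$ is one more hit.
\end{proof}

Now take $c=\frac1m$. All congruences below are modulo $m$.

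\begin{proof}[Proof of {\bf (C2)}$\implies${\bf (C1)}]
By {\bf (C2)} and \eqref{eq:rec}, the denominators $q_{-1},q_0,q_1,q_2,\ldots$ are alternately congruent to $0$ and $1$. We show that $N(n)\ge cn$ by induction on $n$, starting from $N(0)=0$.

Given $n\ge1$, choose the odd $k\le L$ with $q_{k-2}\le n<q_k$, and put $u=p_{k-1}$, $v=q_{k-1}$. Division with remainder gives
\begin{equation}\label{eq:split}
n=q+r,\qquad q=q_{k-2}+tv,\qquad 0\le t<a_k,\qquad 0\le r<v .
\end{equation}
Here $v\equiv1$ and $q\equiv t$. Also $q\ge1$, because $k=1$ forces $v=1$ and $q=n$. With $p=p_{k-2}+tu$, the pair $u/v$, $p/q$ is a bracket, by \eqref{eq:det} and \eqref{eq:up}. Part (B) and the induction hypothesis give $N(n)\ge N(q)+cr$, so it is enough to prove
\begin{equation}\label{eq:goal}
N(q)\ge cq .
\end{equation}

If $m\mid t$, then $cq$ is an integer and (C) gives \eqref{eq:goal}. Otherwise let $t+s$ be the next multiple of $m$ after $t$. Then $0<s<m$, and $t+s\le a_k$ since $a_k$ is a multiple of $m$ or infinite. Put
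\[
P=p+su,\qquad Q=q+sv .
\]
Then $Q\equiv0$, and $P\equiv1$ because $Pv-uQ=1$. Since $t\ge1$ we have $v\le q$, so the positive integer $j=Q/m$ is at most $q$. As $P/Q=f_k(t+s)$, \eqref{eq:up} gives $\A<P/Q<p/q$. Multiplying by $j$, we get
\[
j\A<\frac Pm<\frac{jp}q,\qquad \frac Pm\in\Z+\frac1m ,
\]
and \eqref{eq:goal} follows from the second part of (C).
\end{proof}

\begin{proof}[Proof of {\bf (C1)}$\implies${\bf (C3)}]
For every bracket, {\bf (C1)} and (A) give
\[
v-1\le mN(v-1)<v ,
\]
so $v\equiv1$. Let $k<L$ be odd. By \eqref{eq:det}, \eqref{eq:up} and \eqref{eq:low}, each of the fractions
\[
\frac{p_{k-1}}{q_{k-1}},\qquad \frac{p_{k-1}+p_k}{q_{k-1}+q_k}
\]
forms a bracket with $p_k/q_k=f_k(a_k)$. Thus $q_{k-1}\equiv1\equiv q_{k-1}+q_k$, and $m\mid q_k$.
\end{proof}

\begin{proof}[Proof of {\bf (C3)}$\implies${\bf (C2)}]
For odd $k<L$, $m$ divides $q_k-q_{k-2}=a_kq_{k-1}$. Since $q_{k-1}$ is prime to $q_k$, it is prime to $m$. Hence $m\mid a_k$.
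\end{proof}

This proves Theorem \ref{thm:main}.

\begin{example}
Let $m=3$, $\A=\frac9{31}=\cf{0,3,2,3,1}$ and $n=12$. The bracket in \eqref{eq:split} is $\frac27$, $\frac3{10}$, with $t=1$ and $r=2$. The $[10/3]=3$ hits with $x_j\le\frac13$ are $j=1,4,7$. Since $P/Q=\frac7{24}$, the additional hit is $j=8$; indeed $\fp{8\A}=\frac{10}{31}<\frac13$. So $N(12)\ge N(10)+N(2)\ge4+1$.
\end{example}

\begin{remark}
The proof also says where heaviness fails. If $k<L$ is odd and $m\nmid q_k$, then $N(n)<n/m$ for $n=q_{k-1}-1$ or for $n=q_{k-1}+q_k-1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hm}]
Take $c=\frac hm$ and keep the notation of \eqref{eq:split}. The reduction to \eqref{eq:goal} is unchanged. Let $s\in\{0,\ldots,m-1\}$ satisfy $s\equiv-ht$. If $s=0$, then $cq$ is an integer and (C) applies. Otherwise put
\[
P=hp+su,\qquad Q=hq+sv .
\]
Then $Q\equiv0$, and $P\equiv h$ because $Pv-uQ=h$. The number $s$ is the least nonnegative residue of $(m-h)t$, and also of $h(a_k-t)$ when $a_k$ is finite. Hence $s\le(m-h)t$ and $s\le h(a_k-t)$. The first inequality and $tv\le q$ give $j=Q/m\le q$. The second shows, by \eqref{eq:up}, that $P/Q=f_k(t+s/h)$ lies strictly between $\A$ and $p/q$. So $(j\A,\,jp/q)$ contains $P/m\in\Z+c$, and (C) gives \eqref{eq:goal}.
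\end{proof}

\section{Background: Earlier proofs}

The sets $\HH(c)$ were introduced in \cite{BR}, prompted by an ergodic lemma of Peres \cite{Pe}. The proof of Theorem \ref{thm:main} given there is a renormalization. Heaviness is first restated as a family of inequalities, one for each full turn of the orbit around the circle. These are shown to be invariant under adding $m$ to $1/\A$, which allows partial quotients to be removed two at a time. Sufficiency follows for rational $\A$ by induction on $L$, and for irrational $\A$ by a separate closure argument. Necessity uses the same invariance. Ralston \cite[Appendix A]{Ra} gives a second renormalization argument, in terms of induced rotations. In the proof above $\A$ is never changed, and both directions are read off from the inequalities of Lemma \ref{lem:farey}.

The tools we use are classical. Lemma \ref{lem:farey} is the basic property of Farey neighbours \cite[Chapter III]{HW}. Cutting an orbit into blocks, each with one point in every interval of a regular partition, goes back at least to Ostrowski \cite{Os}. The step {\bf (C3)}$\implies${\bf (C2)} is essentially the one in \cite{BR}.

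The closest counting argument we know is that of Ying and Zheng \cite[\S\S2--3]{YZ}. Continuing the study of one-sided boundedness in \cite{DS}, they determine, for irrational $\A$ and rational $c$, when $N(n)-cn$ is bounded below. They show along the way that its running minimum does not drop between two consecutive odd-indexed denominators that are both divisible by the denominator of $c$. This is, in substance, the sufficiency of {\bf (C3)} for irrational $\A$. Their blocks have the lengths $q_k$, for both parities of $k$, and they follow the orbit from block to block through the one interval of the partition that contains $c$. An exact formula of the same kind appears in \cite[\S4]{As}. Part (C) of Lemma \ref{lem:count} rests on the same observation, that only one interval is in doubt.

What differs here is the choice of blocks. We use only denominators of convergents and intermediate fractions lying \emph{above} $\A$. Passing to the next block then moves every point to the left without crossing $0$, so no hit is lost and the one-sided estimate (B) is all that is needed. The doubtful interval is settled by naming its point, $j=Q/m$. We have not found this argument, or the derivation of necessity from (A), in the literature.

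\end{document}
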